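# Flip distance in simple polygons is NP-hard to approximate within $n^{1/2-\varepsilon}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, Mulzer and Pilz proved that computing the flip distance between two triangulations of a simple polygon is NP-hard. They asked whether there is a PTAS, or at least a constant-factor approximation. We show that neither exists unless P = NP: for every $\varepsilon>0$, approximating the flip distance in a simple $n$-gon within a factor $n^{1/2-\varepsilon}$ is NP-hard. The same construction gives the same bound for planar point sets, for which only constant factors had been excluded.

## 1. Introduction

A *flip* in a triangulation exchanges the diagonals of a convex quadrilateral formed by two adjacent triangles. The *flip distance* $d_P(T,T')$ between triangulations of a simple polygon $P$ is the least number of flips that turn $T$ into $T'$.

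**Previous results.**

* For simple polygons, Aichholzer, Mulzer and Pilz [1] proved NP-completeness and left approximability open. Dorfer [2] recently proved NP-completeness even for convex polygons, where a 2-approximation follows from [9]. Both hardness results concern exact computation. To my knowledge, not even a PTAS had been excluded for simple polygons.
* For point sets, the problem is NP-hard (Lubiw and Pathak [6], Pilz [8]) and APX-hard [8]. Pilz's reduction from Vertex Cover excludes factors below 2 under the Unique Games Conjecture. Unconditional hardness of Vertex Cover below factor 2 is announced in [7].
* In both settings an $O(n)$-approximation is easy. If $k$ edges of $T$ are missing from $T'$, the distance is at least $k$ and at most $O(k^2)$ [4, 5].

**New result.** Let $V$ be the vertex set of $P$. Extend $T$ and $T'$ to triangulations of the point set $V$, using the same arbitrary triangulation of $\operatorname{conv}(V)\setminus P$. Let $d_V(T,T')$ be the flip distance between the extensions, where edges of $P$ may now be flipped. Clearly $d_V\le d_P$.

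**Theorem 1.** *Fix $0<\varepsilon<1/2$. From a 3-CNF formula $\varphi$ one can compute in polynomial time a simple polygon $P$ with $n$ rational vertices, no three collinear, and triangulations $T,T'$ of $P$, such that:*

1. *if $\varphi$ is satisfiable, then $d_V(T,T')\le d_P(T,T')\le n^{1+\varepsilon}$;*
2. *if $\varphi$ is unsatisfiable, then $d_P(T,T')\ge d_V(T,T')\ge n^{3/2-\varepsilon}$.*

Applying the theorem with $\varepsilon/3$ gives the following.

**Corollary 2.** *For every $0<\varepsilon<1/2$, approximating the flip distance within a factor $n^{1/2-\varepsilon}$ is NP-hard, both for simple $n$-gons and for sets of $n$ points in general position.*

**Idea and credits.** A *double chain* has two extreme triangulations at quadratic flip distance [5]. The distance becomes linear if a suitably placed helper vertex can be used [10]. The reductions in [6, 8] offer a double chain a choice of two helpers, and [1] aims double chains at distant helpers inside a polygon.

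Our new step is to aim double chains *through one another*. Whether one can look through a double chain in a given direction depends on its triangulation. Double chains therefore become switches that control other switches, and they can evaluate any monotone circuit inside a polygon without holes.

Our circuit checks $\varphi$ in $R$ successive rounds. Toggling a switch costs roughly $R$ flips with a helper and $R^2$ flips without one. Changing a variable also costs about $R^2$ flips. If $\varphi$ is unsatisfiable, some variable must change in every round. The rounds are ordered by a depth-robust graph in the sense of Erdős, Graham and Szemerédi [3], so toggling a few switches without helpers does not destroy the order.

## 2. The circuit

Let $\varphi$ have $m$ clauses of three literals each. Let $R=2^K$ with $K\ge1$; we choose $R$ in Section 6. Let $G$ be the digraph on $\{0,\dots,R-1\}$ with all arcs $i\to i+2^j$, $j\ge0$. The next proof adapts the good-vertex argument of [3].

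**Lemma 3.** *If $|B|\le R/(32K)$, then $G-B$ has a directed path with at least $R/2$ vertices.*

*Proof.* Put $\gamma=1/(8K)$. An interval of integers is *dense* if more than a fraction $\gamma$ of its elements lie in $B$. A vertex is *good* if it is neither the first nor the last element of a dense interval. In particular, good vertices are not in $B$.

Greedily from left to right, the vertices that begin dense intervals can be covered by disjoint dense intervals. So there are at most $|B|/\gamma\le R/4$ of them. The same holds for vertices that end dense intervals. Hence at least $R/2$ vertices are good. It suffices to join any two good vertices $i<i'$ by a path in $G-B$.

Let $D=i'-i$, and take $k\le K$ with $D<2^k\le2D$. Choose $X$ uniformly from $\{0,\dots,D\}$. Consider the sequence
$$i+(X\bmod 2^j)\quad(j=0,\dots,k),\qquad\text{followed by}\qquad i'-((D-X)\bmod 2^j)\quad(j=k,\dots,0).$$
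After deleting repetitions, this is a path from $i$ to $i'$ in $G$.

A term with index $j\ge1$ lies in the interval of length $2^j$ that begins at $i$ or ends at $i'$. It takes each value with probability at most $2^{-j}+1/(D+1)\le3\cdot2^{-j}$, so it lies in $B$ with probability at most $3\gamma$. The path therefore meets $B$ with probability at most $6K\gamma<1$. ∎

The *terminals* of our circuit are the constant $\top$ (true) and the positive and negative literals $\xi^+,\xi^-$ of each variable $\xi$. Its *nodes* have the form $\mathrm{AND}(a,b)$ or $\mathrm{OR}(a,b)$, where $a\ne b$ are terminals or earlier nodes. For $i=0,\dots,R-1$, *round $i$* consists of the following new nodes.

* **Start.** Begin with $a=\top$. For each arc $j\to i$ of $G$, replace $a$ by a new node $\mathrm{AND}(a,O_j)$. Call the result $S_i$. Thus $S_0=\top$.
* **Literals.** For each occurrence of a literal $\ell$ in $\varphi$, add a node $\mathrm{AND}(S_i,\ell)$.
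* **Clauses.** For each clause, add two OR nodes that compute the disjunction of its three literal nodes.
* **Output.** Add $m$ AND nodes, again chained from $\top$, that compute the conjunction of the clauses. The last one is $O_i$.

There are $N\le R(K+6m)$ nodes. Under a satisfying assignment every $O_i$ is true.

## 3. The polygon

The construction uses a small parameter $\tau>0$. Geometric statements are meant for all sufficiently small $\tau$. Asymptotic notation for coordinates, lengths and slopes refers to $\tau\to0$ with the circuit fixed. In counts of flips and vertices, the implied constants are absolute. Section 6 explains how to compute $\tau$.

### 3.1 Sites, switches and beams

**Sites.** We place points, called *sites*, on the unit circle. They form blocks of consecutive sites, in this cyclic order:

1. a block $p_\xi,\xi^+,\xi^-,q_\xi$ for each variable $\xi$;
2. the single site $\top$;
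3. a block $\{g_v,r_v\}$ for each node $v$ whose second input is a positive literal;
4. a block $\{g_v,r_v\}$ for every other node $v$.

When discussing one node we drop the subscript $v$. We also write $a,b$ for the sites of its inputs, where the site of an input node $v'$ is $r_{v'}$. The sites $a,b$ lie in different blocks. We can therefore order each block $\{g,r\}$ so that

$$r\text{ and }b\text{ are on the same side of the line }ga\text{ for AND, and on opposite sides for OR.}\tag{1}$$

We choose the sites so that no two chords with four distinct endpoints are parallel. They can be picked greedily, before labelling, among polynomially many points $\big(\frac{1-j^2}{1+j^2},\frac{2j}{1+j^2}\big)$, since each ordered triple of chosen points excludes at most one candidate.

**Switches.** For each node, attach a disc of radius $\tau$ externally tangent to the unit disc at $g$. On its circle mark the points
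$$w=g+\tau(g-b),\qquad z=\begin{cases}g+\tau(g-r)&\text{for AND},\\ g+\tau(g-a)&\text{for OR}.\end{cases}$$
Attach externally tangent discs of radius $\tau^4$ at $r$, $w$ and $z$.

The points $g,r,w,z$ are the *switches* of the node. The discs form a tree rooted at the unit disc. Each switch is the point of tangency of a *parent* disc and a *child* disc.

**Beams.** Each node has the following directed segments, called *beams*. The points listed for each beam are collinear.

* Every node: $\ g\to a$, $\quad w\to g\to b$, $\quad z\to w$.
* An AND node also has $\ r\to g\to z$.
* An OR node also has $\ r\to g\ $ and $\ g\to z$.

If the last listed point is a terminal, the beam ends there. Otherwise that point is a switch $t$, reached from a point $p$ of its parent circle. The beam then continues across the child disc to $t+\rho(t-p)$, where $\rho$ is the ratio of the child's radius to the parent's.

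A beam *belongs to* its starting switch, and its endpoint is a *helper* of that switch. It *passes* the switches in its relative interior.

The beam $g\to z$ is a *back beam*, and all others are *front beams*. Each switch has exactly one front beam, whose line is the *axis* of the switch. A back beam also lies on the axis of its switch.

Sites, switches and helpers are called *marked points*. Their coordinates are polynomials in $\tau$ of degree at most 4.

**Lemma 4.** *A marked point that is not on a beam of a switch $s$ has distance $\Omega(\tau^4)$ from the axis of $s$.*

*Proof.* The axes of $g,w,r$ are the lines $ga,gb,gr$. The axis of $z$ is parallel to the chord $br$ or $ba$. It tends to a line through $g$ that contains no other site. So different switches have different axes. An axis contains only the sites just listed; in particular, the axis $zw$ contains none.

Each child disc shrinks to a site, and an axis can meet it only if the limit of the axis contains that site. An axis meets the child disc of $w$ or $z$ only if it contains that switch, since otherwise its distance from the switch is $\Omega(\tau)$. Consequently an axis that meets the child disc of a switch $t$ contains $t$, with one exception. The exception is the axis $zw$ and the child disc of the same node's $g$, and there the axis meets the circle only in $z$ and $w$.

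Every marked point $p$ that is not a site lies on the child circle of some switch $t\ne p$. By construction, $tp$ is the axis of a switch with a beam containing $p$. Since axes are distinct, all marked points on the axis of $s$ lie on beams of $s$.

Finally, the direction of each axis is independent of $\tau$. So the signed distance from the axis to any other marked point is a nonzero polynomial in $\tau$ of degree at most 4. ∎

**Frames.** Give each switch $t$ affine coordinates $(x,y)$ with origin $t$. The positive $x$-direction follows its front beam, and the $y$-direction is the common tangent of its two discs. Choose both basis vectors rational and independent of $\tau$. The parent disc lies in $x\ge0$. A beam passing $t$ has a finite nonzero slope that is independent of $\tau$. We orient the $y$-directions so that

$$\text{every beam has positive slope at every switch it passes, except that in an OR node the beam of }w\text{ has negative slope at }g.\tag{2}$$

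At $g$ this is possible by (1). At $r$ it is possible because $r$ and $g$ are consecutive sites, so all other sites are on one side of the axis of $r$. Each of $w$ and $z$ is passed by only one beam.

### 3.2 The vertices

**Corridors.** Let $D_t$ be the $x$-coordinate of the front helper of $t$ in the frame of $t$. Define
$$\alpha_g=\alpha_r=\tau^7,\qquad\alpha_w=\tau^8,\qquad\alpha_z=\tau^5,\qquad \omega_t(x)=\alpha_t(D_t+\tau^4-x),\qquad\sigma_t=\omega_t(0).$$
We have $D_z=\Theta(\tau)$, and $D_t=\Theta(1)$ for the other switches. Thus $\sigma_g,\sigma_r=\Theta(\tau^7)$, $\sigma_w=\Theta(\tau^8)$ and $\sigma_z=\Theta(\tau^6)$.

Replace $t$ by an *upper chain* and a *lower chain*, given in its frame by
$$u_i=\big(i\tau^9,\ \omega_t(i\tau^9)+i^2\tau^{22}\big),\qquad l_i=\big(i\tau^9,\ -\omega_t(i\tau^9)-i^2\tau^{22}\big)\qquad(0\le i\le R).$$
These points lie within $o(\sigma_t)$ of $(0,\pm\sigma_t)$. The polygon between the two chains is the *corridor* of $t$. Its *mouths* are $u_Rl_R$, facing the parent disc, and $u_0l_0$, facing the child disc.

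**Rooms.** For each disc, take the marked points on its circle and replace each switch by the two ends of the mouth facing that disc. Their convex hull is a *room*.

Each mouth is parallel to the tangent, and its size and its distance from the switch are negligible compared with the radius. So all these points are corners of the room, and the mouths are sides. If no beam passes a switch $r$, its child room degenerates to the mouth, which will be a boundary edge.

Non-tangent discs are at distance $\Omega(\tau)$ from each other. Rooms lie within $O(\tau^6)$ of their discs, and corridors lie within $O(\tau^6)$ of their switches. The two rooms at a switch lie in $x\le0$ and $x\ge R\tau^9$, with the corridor between them. Thus rooms and corridors meet only along mouths, in the pattern of a tree. Their union is a simple polygon.

**Variable chains.** The room of the unit disc is the *main room*. Replace each of its sides $\xi^+\xi^-$ by a chain with $R^2$ intermediate vertices
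$$c_i=(1-\lambda_i)\xi^++\lambda_i\xi^-+\tau\lambda_i(1-\lambda_i)\mu,\qquad 0<\lambda_1<\dots<\lambda_{R^2}<1,$$
where $\mu$ is a rational inward normal of the side. Choose the $\lambda_i$ among the multiples of $1/(R^2+4N+1)$ so that no $c_i$ tends to a point on the limit of an axis. This is possible because each of the $4N$ axes excludes at most one value.

**General position.** Number all vertices, and translate the $j$-th by $\tau^{23}(j,j^2)$ in the standard coordinates. Frames and axes stay fixed. This changes the directions of chain edges and mouths by $O(\tau^{14})$. It preserves the strict convexity of chains and rooms, and the separation of the rooms.

The resulting simple polygon is $P$. Its number of vertices satisfies
$$R^2\le n=O(NR+mR^2)=O(R^2(K+m)).\tag{3}$$

### 3.3 Two geometric facts

**Lemma 5.** *Consider a beam from $s$ to its helper $h$.*

*(a) If it passes $t$, then the value of $\omega_s$ at $t$ is $o(\sigma_t)$.*

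*(b) If a switch $t'$ precedes a switch $t$ on the beam, where $t'=s$ is allowed, then $\sigma_{t'}/|t'h|=o(\sigma_t/|th|)$.*

*Proof.* The table follows directly from the definitions. An entry $e$ means $\Theta(\tau^e)$. If $a$ or $b$ is a terminal, omit its entries.

| Beam | $\omega_s$ at the switches passed | $\sigma_t$ of the switches passed | $\sigma_t/\lvert th\rvert$ along the beam, starting with $s$ |
|---|---|---|---|
| $g\to a$ | 11 | 7 | 7, 3 |
| $w\to g\to b$ | 8, 12 | 7, 7 | 8, 7, 3 |
| $z\to w$ | 9 | 8 | 5, 4 |
| $r\to g\to z$ | 8, 11 | 7, 6 | 7, 6, 2 |
| $r\to g$ | 8 | 7 | 7, 6 |
| $g\to z$ | 7 | 6 | 6, 2 |

∎

Work in the frame of a switch $t$. Define the *tangent* at $u_i$ as the line through $u_i$ of slope $-\alpha_t+2i\tau^{13}$. Every other $u_j$ lies strictly above it, by $(i-j)^2\tau^{22}+O(\tau^{23})$. Define tangents at the $l_i$ symmetrically.

**Lemma 6.** *Let $\Lambda$ be a tangent of the upper chain of $t$, or the line through one of its edges. The helpers of $t$ lie strictly below $\Lambda$. Every other vertex outside the upper chain lies strictly above both $\Lambda$ and the axis, or strictly below both. The symmetric statement holds for the lower chain.*

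*Proof.* On any bounded region, $\Lambda$ has the equation $y=\omega_t(x)+O(\tau^{13})$. There are four kinds of vertices.

* At a helper of $t$, we have $y=O(\tau^{23})$ and $\omega_t=\Omega(\tau^{12})$.
* On the lower chain, $y\sim-\sigma_t$ and $\omega_t\sim\sigma_t$.
* On the chains of a switch $t'$ passed by a beam of $t$, we have $|y|=\Theta(\sigma_{t'})$. Here $\omega_t=o(\sigma_{t'})$ by Lemma 5(a).
* All remaining vertices have $|y|=\Omega(\tau^4)$, by Lemma 4 and the choice of the $\lambda_i$. Here $|\omega_t|=O(\tau^5)$. ∎

A vertex *sees* a chain if it lies strictly on the inner side of the line through every edge of the chain. The inner side is the one on which $P$ lies locally. By Lemma 6, the helpers of $t$ see both chains of $t$. Any other vertex sees the upper chain if it is below the axis, and sees the lower chain if it is above the axis.

### 3.4 The two triangulations

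Replace each switch chain and each variable chain by the segment joining its ends, called a *thick edge*. Thick edges are pairwise vertex-disjoint. A *coarse triangulation* is a triangulation of the resulting polygon in which the apex of the triangle on each thick edge sees the corresponding chain. It represents a triangulation of $P$: join that apex to every vertex of the chain.

A *rest position* is a coarse triangulation that contains all mouths and, for each variable $\xi$, one of two triangles:

* $\xi^+\xi^-q_\xi$, in which case $\xi$ is *true*;
* $p_\xi\xi^+\xi^-$, in which case $\xi$ is *false*.

Cutting these triangles off the main room leaves a convex polygon whose corners include $\top$ and all true literals. In a rest position, a switch is *on* if its corridor has the diagonal $l_0u_R$, and *off* if it has the diagonal $u_0l_R$.

Let $T$ be represented by any rest position with all variables false and all switches off. Obtain $T'$ from $T$ by turning on the switches $r_{O_0},\dots,r_{O_{R-1}}$.

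## 4. Satisfiable formulas

Call a flip of a coarse triangulation *cheap* if its quadrilateral has no thick side, or has exactly one thick side whose chain is seen by both remaining corners.

In the first case, it is a single flip in $P$. In the second case, let the chain be $c_0,\dots,c_k$ and the quadrilateral be $c_0c_kqp$. The $k$ flips $pc_j\to qc_{j-1}$, for $j=k,\dots,1$, replace the fan from $p$ by the fan from $q$. Each quadrilateral $c_{j-1}c_jqp$ is convex, because $p$ and $q$ see the chain and the chain lies on the inner side of $pq$. So a cheap flip costs $R$ flips at a switch chain and $R^2+1$ flips at a variable chain.

In a rest position, call a beam *open* if:

* every switch it passes with positive slope is on;
* every switch it passes with negative slope is off;
* its helper is not a false literal.

**Lemma 7.** *If a beam of $s$ is open, then $O(N+R)$ flips in $P$ lead to a rest position in which $s$ is toggled and all other switches and all variables are unchanged.*

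*Proof.* Let $h$ be the helper. The beam passes at most two switches.

*Step 1: prepare the rooms.* In each room that the beam crosses from mouth to mouth, create the quadrilateral spanned by the two mouths, with the diagonal specified in Step 2. In the last room, create the triangle spanned by $h$ and the mouth.

The rooms, with the variable triangles cut off, are convex, have $O(N)$ corners, and have no thick sides. Any two triangulations of such a polygon are $O(N)$ flips apart, by way of a fan.

*Step 2: prepare each switch $t$ that is passed.* Suppose $s$ is in the quadrant $x,y>0$ of the frame of $t$. Then $t$ is on and has the diagonal $l_0u_R$. For the other quadrants, exchange $u$ with $l$, or the index $0$ with $R$, or both. Each single exchange reverses the sign of the slope and swaps on with off, so the same argument applies.

Let $c$ be the end of the preceding mouth that is on the same side of the beam as $l_R$. In Step 1, choose the diagonal that creates the triangle $cl_Ru_R$. The slope of $l_0c$ tends to a positive constant, while $l_0l_R$ has slope $o(1)$ and length $o(\sigma_t)$. Hence $l_0c$ crosses $l_Ru_R$.

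Flip $l_Ru_R$ to $l_0c$. This is cheap, since $c$ and $u_R$ are above the axis and so see the lower chain.

*Step 3: connect $h$ to the mouth of $s$.* The triangles met by the beam between $h$ and the mouth of $s$ now form a strip. Its vertices are $h$, the ends of that mouth, and the three vertices $l_0,u_0,u_R$ of each switch passed, labelled as in Step 2.

Follow either side of the strip away from $h$. We claim that the angle at $h$ between the beam and the current vertex strictly decreases. Between different switches, this is Lemma 5(b). For the step from $u_0$ to $u_R$, note that the line $hu_0$ has slope tending to a positive constant, while $u_0u_R$ has slope $o(1)$. So $u_R$ is below the line $hu_0$ and still above the beam.

Now flip the inner edges of the strip in order, starting from $h$. At each stage we have a triangle $hpq$ followed by a triangle $pqp'$. By the claim, $p'$ lies in the open cone at $h$ spanned by $p$ and $q$. So $pq$ can be flipped to $hp'$.

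The only possible thick side in such a flip is $u_0u_R$. In that case the remaining corners are $h$ and $l_0$, which are below the axis and see the upper chain. After $O(1)$ cheap flips, $h$ forms a triangle with the mouth of $s$.

*Step 4: toggle $s$.* Since $h$ sees both chains of $s$, it forms a convex pentagon with the four corners of the corridor of $s$. The flip graph of a convex pentagon is a 5-cycle. One edge of this cycle exchanges the two diagonals of the corridor. Use the other four edges instead. Each involves $h$ and three corners of the corridor, and is therefore cheap. This is the linear flip sequence of [10].

*Step 5: restore.* Undo Steps 3 and 2.

Steps 2–5 use $O(1)$ cheap flips, none of them at a variable chain. ∎

**Proposition 8.** *If $\varphi$ is satisfiable, then $d_P(T,T')=O(R^2(K+m)^2)$.*

*Proof.* First set the variables to a satisfying assignment. To make $\xi$ true, create the triangle $p_\xi\xi^-q_\xi$ in the main room, and then make the cheap flip $p_\xi\xi^-\to\xi^+q_\xi$. This costs $O(N+R^2)$ flips per variable.

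Next process the true nodes in topological order, turning on switches as follows:

* for an AND node: $g,w,z,r$;
* for an OR node whose input $a$ is true: $g,r$;
* for any other true OR node: $w,z,g,r$, using the back beam for $g$.

By (2), each beam is open when it is used. In particular, in the last case $g$ is still off when $w$ is toggled. At the end, every $r_{O_i}$ is on.

Now undo the toggles in reverse order, but leave the switches $r_{O_i}$ on. All required beams are still open, because no beam needs an $r$-switch to be off. Finally, reset the variables and restore the triangulations of the rooms, which have $O(N)$ corners in total. This gives $T'$.

By Lemma 7, the total cost is $O\big(N(N+R)+m(N+R^2)\big)=O(R^2(K+m)^2)$. ∎

## 5. Unsatisfiable formulas

Fix any flip sequence $T_0,\dots,T_L$ of triangulations of the *point set* $V$, from the extension of $T$ to the extension of $T'$. We use one elementary fact.

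**(F)** *Consider a subdivision of $\operatorname{conv}(V)$ into convex faces with vertex set $V$. If an open half-plane has a vertex $u$ on its boundary and contains a point of $V$, then it contains a neighbour of $u$.*

Indeed, the direction from $u$ to that point is a nonnegative combination of the directions of the two edges at $u$ of some face.

### 5.1 Switches

Call a switch *broken* if each of its $(R+1)^2$ segments $u_il_j$ occurs in some $T_k$. Only $2R+1$ of them occur in $T_0$, and each flip creates one edge. Therefore

$$\text{at most }L/R^2\text{ switches are broken.}\tag{4}$$

For each unbroken switch $t$, fix $u=u_i$ and $l=l_j$ such that the edge $ul$ never occurs. Let $f(t)$ be the first time $k$ at which $T_k$ joins $u$ or $l$ to a helper of $t$. Put $f(t)=\infty$ if there is no such time.

A *leg of $u$* is an edge from $u$ to a vertex strictly below the tangent at $u$. A *leg of $l$* is an edge from $l$ to a vertex strictly above the tangent at $l$. By (F), both vertices always have legs. By Lemma 6, all legs cross the axis at all times before $f(t)$. We track the order of these crossings, in the spirit of [5, 8].

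**Lemma 9.** *At every time $k<f(t)$, each leg of $u$ crosses the axis at a larger $x$-coordinate than each leg of $l$.*

*Proof.* The crossing points are distinct, because $ul$ is absent.

Suppose a leg of $l$ crossed the axis between two legs of $u$. It would enter the triangle bounded by these two legs and the axis, and it would have to end in that triangle. The triangle lies weakly below the tangent at $u$ and weakly above the axis. By Lemma 6 and the definition of the tangent, it contains no vertex other than $u$ and possibly helpers of $t$. Neither can be the end of this leg.

The same argument applies with $u$ and $l$ exchanged. So at each time before $f(t)$, all crossings of one kind precede all crossings of the other kind.

If $k+1<f(t)$, the common edges of $T_k$ and $T_{k+1}$ form a subdivision with convex faces. By (F), they include a leg of $u$ and a leg of $l$. Hence the order is the same at times $k$ and $k+1$.

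At time $0$, the legs $u_il_R$ and $l_ju_0$ give the stated order. ∎

**Lemma 10.** *Let $t$ be unbroken.*

*(a) If $t$ is on in $T'$, then $f(t)\le L$.*

*(b) Suppose a beam from $s$ to $h$ passes $t$ with positive slope, and $T_k$ has an edge $e$ from a chain vertex of $s$ to $h$. Then $f(t)\le k$.*

*Proof.* (a) In $T_L$, the legs $u_il_0$ and $l_ju_R$ cross the axis in the order opposite to that of Lemma 9.

(b) Suppose $k<f(t)$, and work in the frame of $t$. The slope of $e$ tends to a positive constant. By Lemma 5(b), $e$ passes within $o(\sigma_t)$ of the origin. So $u$ is above the line of $e$, and $l$ is below it.

The ends of $e$ are on opposite sides of the axis and have $|y|=\Omega(\tau^4)$. The part of a leg from $u$ or $l$ to the axis has $|y|=O(\tau^6)$. This part cannot cross $e$, so it cannot meet the line of $e$ at all.

Hence the legs of $u$ meet the axis above this line, and the legs of $l$ meet the axis below it. As the slope is positive, the legs of $u$ cross at smaller $x$-coordinates. This contradicts Lemma 9. ∎

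For a node $v$ with $r_v$ unbroken, write $f(v)=f(r_v)$. Put $f(\top)=0$. Suppose all four switches of a node $v$ are unbroken and $f(v)<\infty$. Lemma 10(b) and (2) give the following rules.

**AND rule.** If $v=\mathrm{AND}(a,b)$, then
$$f(g)\le f(w)\le f(z)\le f(v).$$
Moreover, $f(a)\le f(g)$ whenever $f(a)$ is defined, and $f(b)\le f(w)$ whenever $f(b)$ is defined. If $b$ is a literal, then $T_{f(w)}$ joins a chain vertex of $w$ to $b$, by the definition of $f(w)$.

**OR rule.** If $v=\mathrm{OR}(a,b)$ and both $f(a)$ and $f(b)$ are defined, then
$$\min\{f(a),f(b)\}\le f(v).$$
Indeed, $f(g)\le f(v)$. If the front helper of $g$ is used at time $f(g)$, then $f(a)\le f(g)$. If the back helper is used, then $f(b)\le f(w)\le f(z)\le f(g)$.

### 5.2 Variables

Say that a literal $\ell$ is *read* at time $k$ if $T_k$ joins $\ell$ to a chain vertex of $w_v$, for some node $v$ with second input $\ell$.

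**Lemma 11.** *If $\xi^+$ is read at time $k$ and $\xi^-$ is read at time $k'$, then $|k-k'|\ge R^2$.*

*Proof.* Let $e\in T_k$ and $e'\in T_{k'}$ be the two edges, and let $v,v'$ be their nodes. The edges tend to the chords $\xi^+g_v$ and $\xi^-g_{v'}$. These chords cross, because the cyclic order of the four sites is $\xi^+,\xi^-,g_v,g_{v'}$.

Thus $e$, $e'$ and the segment $\xi^+\xi^-$ bound a triangle $\Delta$. It contains the chain of $\xi$. It contains no other vertex, since every other vertex tends to a point of the boundary of the convex hull of the sites that is not on the side $\xi^+\xi^-$.

For each intermediate vertex $c_i$ of the chain, take a line through $c_i$ that has the rest of the chain, including $\xi^+$ and $\xi^-$, strictly on one side. Since $c_i$ is interior to $\operatorname{conv}(V)$, (F) gives an edge of $T_k$ from $c_i$ to the other side of this line.

This edge must leave $\Delta$. It can meet neither $\xi^+\xi^-$ nor the interior of $e$, so it crosses $e'$. We obtain $R^2$ distinct edges of $T_k$ that are absent from $T_{k'}$. ∎

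### 5.3 Rounds

**Proposition 12.** *If $\varphi$ is unsatisfiable, then $d_V(T,T')\ge R^3/(32K)$.*

*Proof.* Suppose $L<R^3/(32K)$. Call a round *intact* if none of its switches is broken. By (4), fewer than $R/(32K)$ rounds are not intact. By Lemma 3, $G$ has a path of at least $R/2$ intact rounds.

Let round $i$ be intact. Lemma 10(a) gives $f(O_i)\le L$. By the AND and OR rules, every clause has a literal node $v=\mathrm{AND}(S_i,\ell)$ with $f(v)\le f(O_i)$. By the AND rule, $\ell$ is read at time $f(w_v)$, and
$$f(S_i)\le f(w_v)\le f(O_i).$$

Since $\varphi$ is unsatisfiable, any choice of one literal from each clause contains a complementary pair. Lemma 11 therefore gives
$$f(O_i)-f(S_i)\ge R^2.$$

If $j\to i$ is an arc between intact rounds, the AND rule along the chain defining $S_i$ gives $f(O_j)\le f(S_i)$. This uses only $r_{O_j}$ and the switches of round $i$.

Summing along the path gives $L\ge R^3/2$, a contradiction. ∎

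## 6. Proof of Theorem 1

**Computing $\tau$.** The coordinates of the vertices are polynomials in $\tau$ with rational coefficients, computable in time polynomial in $m$ and $R$. Before the final perturbation, their degrees are at most 22.

The orientation determinant of any three vertices is therefore a polynomial of degree 46. Its leading coefficient is a nonzero Vandermonde determinant. By Cauchy's root bound, we can compute in polynomial time a rational $\tau_0>0$ such that none of these polynomials has a root in $(0,\tau_0]$.

On this interval no three vertices are collinear, and all orientations are constant. The orientations determine the simplicity of $P$, the triangulations of $P$ and of $V$, and their flips. Hence Propositions 8 and 12, which were proved for sufficiently small $\tau$, hold at $\tau=\tau_0$. We output this instance.

**Choosing $R$.** Let $R$ be the least power of two that is at least $m^{\lceil2/\varepsilon\rceil}$ and at least a sufficiently large constant depending on $\varepsilon$. The reduction then runs in polynomial time, and $K+m=O(R^{\varepsilon/2})$. By (3),
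$$R^2\le n=O(R^{2+\varepsilon/2}).$$

If $\varphi$ is satisfiable, Proposition 8 gives
$$d_P(T,T')=O(R^{2+\varepsilon})\le R^{2+2\varepsilon}\le n^{1+\varepsilon}.$$

If $\varphi$ is unsatisfiable, Proposition 12 and the estimate $n^{3/2-\varepsilon}=O(R^{3-5\varepsilon/4})$ give
$$d_V(T,T')\ge \frac{R^3}{32\log_2R}\ge n^{3/2-\varepsilon}.\qquad∎$$

**What remains open.** Unless P = NP, the best achievable exponent in the approximation ratio lies between $1/2$ and $1$, both for simple polygons and for point sets. We do not determine it. Our construction needs many reflex vertices, so it does not decide whether convex polygons admit a PTAS.
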